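# Morse–Novikov numbers and fibredness of links at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodin proved that the multilink at infinity of a plane curve $f=0$ is fibred if and only if every nonzero value of $f$ is regular at infinity. We compute the Morse–Novikov number of this multilink exactly, for every polynomial in two variables. Bodin's theorem is the case where the number is zero. In $n\ge4$ variables we prove a fibredness criterion, which applies in particular to the regular link at infinity of every polynomial, and an exact formula when the generic fibre is simply connected. The criterion needs a homological notion of regularity: an explicit quartic shows that Bodin's statement, read literally, is false for every $n\ge3$.

## 1. Introduction

Let $f:\mathbb C^n\to\mathbb C$, $n\ge2$, be a nonconstant polynomial, not necessarily reduced. Let $B_R$ be the closed ball of radius $R$ and $S_R$ its boundary. For $R$ large and then $\varepsilon>0$ small, put
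$$K=S_R\cap f^{-1}(0),\qquad E=S_R\cap\{|f|\ge\varepsilon\},\qquad \theta=\arg f:E\to\mathbb R/2\pi\mathbb Z .$$
Fibrations are smooth, and homology has integer coefficients.

A *Morse map* is a smooth map homotopic to $\theta$, with nondegenerate critical points, whose restriction to $\partial E$ is a submersion. The *Morse–Novikov number* $\mathrm{MN}(K)$ is the least number of critical points of a Morse map. We call $K$ *fibred* if $\mathrm{MN}(K)=0$. For $n=2$ these are the usual notions for the multilink $K$ [EN, PRW, CEP]. All maps that we construct equal $\theta$ near $\partial E$, so our results also hold if this is required in the definition.

A value $c$ is *typical* if $f$ is a fibration over a disc $D$ around $c$. It is *regular at infinity* if $f:f^{-1}(D)\setminus C\to D$ is a fibration for some such disc and some compact set $C$. When $0$ is typical we call $K$ the *regular link at infinity*.

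### Known results

Neumann and Rudolph [NR] studied the fibredness of regular links at infinity. Némethi and Zaharia [NZ] proved in all dimensions that $\theta$ is a fibration if $f$ is semitame; see also [ACT]. For $n=2$, Bodin [Bo] proved:

> $K$ is fibred if and only if every $c\ne0$ is regular at infinity.

Bodin and Pichon [BP] extended the sufficient condition to rational functions, and the equivalence to rational functions of two variables.

For non-fibred links in $S^3$, Novikov homology gives lower bounds for $\mathrm{MN}$ [PRW]. Cimasoni computed this homology for graph multilinks [C1], and computed the complex Alexander module of regular links at infinity [C2]. Upper bounds, and exact values for particular families, are in [HR, BM, CEP]. In higher dimensions, Neumann and Norbury [NN] decomposed the Seifert form of the regular link at infinity when $f$ has isolated singularities.

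I know of no earlier formula for $\mathrm{MN}$ covering all plane links at infinity, and no earlier determination of whether Bodin's equivalence holds for $n\ge3$.

### New results

For $n=2$, let $X$ be the normalisation of the closure of the graph of $f$ in $\mathbb P^2\times\mathbb C$. Let $\phi:X\to\mathbb C$ be the projection. The curve $X^\infty=X\setminus\mathbb C^2$ is smooth and finite over $\mathbb C$ (see §4). For $p\in X^\infty$, let $d_p$ be the local degree of $\phi|_{X^\infty}$ at $p$, and put
$$\nu(p)=\begin{cases}d_p-1&\text{if $X$ is smooth at $p$,}\\ d_p&\text{if $X$ is singular at $p$.}\end{cases}$$
It is known that $c$ is regular at infinity exactly when $\nu(p)=0$ for all $p$ over $c$. The following theorem therefore contains Bodin's.

**Theorem A.** *For every nonconstant $f\in\mathbb C[x,y]$,*
$$\mathrm{MN}(K)=2\sum_{p\in X^\infty,\ \phi(p)\ne0}\nu(p).$$

Now let $n$ be arbitrary. For $c\in\mathbb C$, choose a small closed disc $D_c$ around $c$, a point $t\in\partial D_c$, and then a large $R$. Put
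$$N_c=S_R\cap f^{-1}(D_c),\qquad L_c=S_R\cap f^{-1}(t).$$
Call $c$ *homologically regular at infinity* if $H_*(N_c,L_c)=0$. Regularity at infinity implies this (Lemma 2), and for $n=2$ the two notions coincide (§4). Define
$$H_i=\bigoplus_{c\ne0}H_i(N_c,L_c),\qquad G=\mathop{\ast}_{c\ne0}\pi_1(N_c/L_c).$$
Only finitely many terms are nontrivial. Let $b_i$ be the rank of $H_i$, and let $q_i$ be the least number of generators of its torsion subgroup. Write $\operatorname{rk}G$ for the least number of generators of $G$.

**Theorem B.**

1. *For every $n\ge2$ and every $f$, a Morse map has at least $b_i+q_i+q_{i-1}$ critical points of index $i$. It has at least $\operatorname{rk}G$ critical points of each of the indices $1$ and $2n-2$.*
2. *If $n\ge4$ and the generic fibre of $f$ is simply connected, then $\mathrm{MN}(K)=\sum_i(b_i+2q_i)$.*
3. *Let $n\ge4$. Suppose that $0$ is typical, or that $f_*:\pi_1(\mathbb C^n\setminus f^{-1}(0))\to\pi_1(\mathbb C^*)$ is an isomorphism. Then $K$ is fibred if and only if every $c\neq0$ is homologically regular at infinity.*

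The singularities of $f$, affine or at infinity, need not be isolated. The next theorem shows that the word "homologically" cannot be dropped.

**Theorem C.** *For $n\ge3$, let*
$$f=y+x(z^2-y^3)+u_1^2+\dots+u_{n-3}^2-1 .$$
*Then $f$ has no critical points, $0$ is typical, and $-1$ is not regular at infinity. Nevertheless $K$ is the binding of a smooth open book on $S_R$.*

*For $n\ge4$, the pair $(S_R,K)$ is diffeomorphic to the link at infinity of $z_1^2+\dots+z_n^2-1$, a polynomial all of whose values are regular at infinity.*

Thus Bodin's equivalence holds only for $n=2$. For $n\ge4$, no invariant of the pair $(S_R,K)$ decides whether irregular values exist. We do not obtain a general sufficient condition for $n=3$, or for $n\ge4$ outside the hypotheses of Theorem B.

## 2. Localising the critical points

Let $\Sigma\subset\mathbb C$ be the set of limits of $f(\mathbf z_k)$ along sequences with $\|\mathbf z_k\|\to\infty$ and $\|\mathbf z_k\|\,\|df(\mathbf z_k)\|\to0$. This set is finite [JK]. Put $\Sigma'=\Sigma\setminus\{0\}$. The first lemma uses Milnor's curve selection argument, in the form given in [NZ].

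**Lemma 1.**

(i) *If $Q\subset\mathbb C\setminus\Sigma$ is compact, then $f|_{S_R}$ has no critical value in $Q$ for large $R$.*

(ii) *If $U$ is an open neighbourhood of $\Sigma'$, then for large $R$ all critical points of $\arg f$ on $S_R\setminus K$ lie in $f^{-1}(U)$.*

*Proof.* We may take $Q$ and $U$ semialgebraic. At a critical point $\mathbf z$ of $f|_{S_R}$, the form $df$ vanishes on the complex tangent space of the sphere. Hence $df=\lambda\langle\,\cdot\,,\mathbf z\rangle$ for some $\lambda\in\mathbb C$.

If either assertion fails, curve selection gives a curve $\mathbf z(s)$ of offending points. It is a Laurent series in a real parameter $s>0$, with a pole of some order $k>0$ at $s=0$. Put $h(s)=f(\mathbf z(s))$. Then
$$s\,h'(s)=-k\,\lambda(s)\,\|\mathbf z(s)\|^2\,(1+O(s)).\tag{1}$$
If $h$ has a finite limit, then $sh'\to0$. So $\|\mathbf z\|\,\|df\|=|\lambda|\,\|\mathbf z\|^2\to0$, and the limit lies in $\Sigma$. This proves (i).

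At a critical point of $\arg f$, the form $\operatorname{Im}(df/f)$ also vanishes on $i\mathbf z$, so $\lambda/h\in i\mathbb R$. If $h$ tended to $0$ or $\infty$, then $sh'/h$ would tend to a nonzero integer, contradicting (1). Thus $h$ tends to a point of $\Sigma'$. This proves (ii). ∎

By (i) and semialgebraic triviality in $R$, the homotopy type of $(N_c,L_c)$ does not depend on the choices made, and $N_c/L_c$ is contractible for $c\notin\Sigma$.

The space $N_c/L_c$ is always connected. Indeed, each component of $N_c$ has nonempty boundary, and that boundary fibres over $\partial D_c$, so it meets $L_c$.

The variety $f^{-1}(0)$ has an algebraic stratification satisfying Thom's condition $a_f$ [Hi], and large spheres are transverse to its strata. Hence $f|_{S_R}$ is a submersion on $\{0<|f|\le\varepsilon\}$. In particular $\theta|_{\partial E}$ is a fibration, and $E\simeq S_R\setminus K$.

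**Lemma 2.** *A value that is regular at infinity is homologically regular at infinity.*

*Proof.* Put $Z=f^{-1}(D_c)\setminus C$ and $Z_t=f^{-1}(t)\setminus C$. Since $Z\cong Z_t\times D_c$, the inclusion $Z_t\subset Z$ is a proper homotopy equivalence. It therefore induces an isomorphism on the direct limits of the cohomology of complements of compact subsets.

These limits split compatibly into the contributions from the inside and the outside of a sphere enclosing $C$. By the conic structure of semialgebraic sets at infinity, the outside contributions are $H^*(N_c)$ and $H^*(L_c)$. So the finite polyhedral pair $(N_c,L_c)$ is acyclic. ∎

From now on, for $c\neq0$ we use the polar rectangles
$$D_c=\{ce^\zeta:\zeta\in\square\},\qquad \square=\{|\operatorname{Re}\zeta|\le\delta,\ |\operatorname{Im}\zeta|\le\delta\}.$$
Take $\delta$ so small that the $D_c$, $c\in\Sigma'$, are disjoint and their intervals of arguments are equal or disjoint. Fix an angle $\alpha$ outside these intervals. Fix a compact annulus centred at $0$ whose interior contains these rectangles.

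By Lemma 1, for large $R$:

- $f|_{S_R}$ is a fibration over the annulus minus the interiors of the rectangles;
- all critical points of $\theta$ lie in the interiors of the $N_c$, $c\in\Sigma'$.

Each $N_c$ is a cobordism with corners. Its *bottom* and *top* lie over the edges of least and greatest argument, and each is a copy of $L_c\times I$. Its *sides* are products with height function $\theta$. We use handle theory [Mi] relative to the sides. Replacing a real lift of $\theta$ on such a cobordism by a function that agrees with it near the boundary does not change the homotopy class of $\theta$.

## 3. Lower bounds

Let $\tilde E=\{(\mathbf z,r)\in E\times\mathbb R: r\equiv\theta(\mathbf z)\}$ be the infinite cyclic cover. Let $\tilde\theta$ be the proper function $r$, and put $A_k=\{\tilde\theta\le\alpha+2\pi k\}$.

The next lemma is an analogue, on the sphere and at the level of homotopy types, of the direct sum decomposition of vanishing cycles in [Br, NN].

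**Lemma 3.** *For $k\geq 1$, the space $A_k/A_0$ is homotopy equivalent to the wedge of $k$ copies of $\bigvee_{c\in\Sigma'}N_c/L_c$. The same holds with $-\theta$ in place of $\theta$.*

*Proof.* Outside the interiors of the $N_c$, choose a vector field $\xi$ with $d\theta(\xi)=-1$ that is tangent to $\partial E$ and to the sides of the $N_c$. Its flow shows that the homotopy type of $\{\tilde\theta\le r\}$ changes only when $r$ crosses the interval of arguments of some $D_c$. For each such $c$, a copy of $N_c$ is then attached along its bottom, which deformation retracts to a copy of $L_c$.

Starting at the bottom edge of $D_c$, choose a path in the annulus that avoids the interiors of the rectangles and along which the lifted argument decreases to $\alpha$. Parallel transport along this path homotopes the attaching map, within the preceding sublevel set, into $A_0$. After $A_0$ is collapsed, the attaching map is therefore homotopic to the constant map at the base point. So the attachment adds a wedge summand $N_c/L_c$.

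For $-\theta$, interchange top and bottom. ∎

**Proof of Theorem B(1).** We compare growth rates in $k$, in the spirit of rank gradients of cyclic covers [DFV].

Let $\psi$ be a Morse map with $m_i$ critical points of index $i$. It lifts to $\tilde\psi:\tilde E\to\mathbb R$. The difference $\tilde\psi-\tilde\theta$ is invariant under deck transformations, hence bounded.

Put $A'_k=\{\tilde\psi\le\beta+2\pi k\}$, where $\beta$ is a regular value so large that $A_0\subset\operatorname{int}A'_0$. Choose $l$ with $A'_0\subset\operatorname{int}A_l$. For $k\ge l$ we have
$$A_0\subset A'_0\subset A'_{k-l}\subset A_k .$$
The first and last steps add compact cobordisms which, up to deck translation, do not depend on $k$. The middle step adds $(k-l)m_i$ cells of dimension $i$, for each $i$. Hence $A_k/A_0$ has the homotopy type of a finite CW complex with $km_i+O(1)$ cells of dimension $i$.

By Lemma 3 this complex is connected, its reduced homology groups are $H_i^{\oplus k}$, and its fundamental group is the free product of $k$ copies of $G$. The Morse inequalities over $\mathbb Z$ give
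$$km_i+O(1)\ge k(b_i+q_i+q_{i-1}).$$
Grushko's theorem says that rank is additive under free products, so
$$km_1+O(1)\ge k\operatorname{rk}G .$$
Divide by $k$ and let $k\to\infty$. The same argument for $-\psi$ and $-\theta$ gives $m_{2n-2}\ge\operatorname{rk}G$. ∎

## 4. Two variables

Let $n=2$, and resolve the indeterminacy of $f:\mathbb P^2\dashrightarrow\mathbb P^1$ by the minimal sequence of blow-ups. A component of the divisor at infinity is *dicritical* if $f$ is nonconstant on it. We use the following results of Lê and Weber [LW]; see also [Bo, §1].

- After the fibre over $\infty$ is removed, each connected component of the divisor at infinity is a chain of rational curves. The chain begins with a dicritical curve, minus its unique pole. The rest is a possibly empty chain, called a *bamboo*, on which $f$ is constant.
- The values that are not regular at infinity are the values on the bamboos and the finite critical values of $f$ on the dicritical curves.

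By minimality, the curves in a bamboo have self-intersection at most $-2$. The map to $\mathbb P^2\times\mathbb C$ contracts exactly the bamboos. So $X$ is obtained by removing the fibre over $\infty$ and contracting the bamboos, and these give exactly the singular points of $X$. This explains the description of regularity by $\nu$ in §1.

At each $p\in X^\infty$ there is an isomorphism of germs
$$(X,X^\infty,p)\cong(\mathbb C^2,\{v=0\},0)/\mu_a,\qquad \zeta\cdot(u,v)=(\zeta u,\zeta^rv),\quad\gcd(a,r)=1,\tag{2}$$
where $\mu_a$ is the group of $a$-th roots of unity, and $a=1$ exactly when $X$ is smooth at $p$.

To see this, recall that a bamboo contracts to such a cyclic quotient [BHPV, III.5]. In the chart $(u^a,v/u^r)$ at the end of its resolution, the dicritical curve is a graph $v/u^r=\gamma(u^a)$. Replacing $v$ by $v-u^r\gamma(u^a)$ gives (2). In particular $X^\infty$ is smooth, with local coordinate $s=u^a$.

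**Lemma 4.** *For $c\ne0$, the manifold $N_c$ has one component $T_p$ for each $p\in X^\infty\cap\phi^{-1}(c)$. With $d=d_p$ and $a$ as in (2), there is a diffeomorphism*
$$T_p\cong\{(u,w):u^{ad}\in\square,\ |w|=1\}/\mu_a$$
*which near the boundary identifies $\log(f/c)$ with $u^{ad}$.*

*Proof.* The map $\phi$ is proper. So for small $\delta$ and large $R$, the set $N_c$ lies in prescribed small neighbourhoods of the points $p$. Work in the chart (2). After an equivariant change of $u$, we have $\log(\phi(u,0)/c)=u^{ad}$.

The map from the chart to $\mathbb P^2$ is holomorphic, and the preimage of the line at infinity is $\{v=0\}$. Hence $\|\mathbf z\|^{-2}=|v|^{2m}\rho(u,v)$ for some $m\ge1$ and some smooth, positive, invariant function $\rho$. Thus $(u,v\rho^{1/2m})$ are smooth equivariant coordinates. In them, $S_R$ consists of the points $(u,\eta w)$ with $|w|=1$, where $\eta=R^{-1/m}$.

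As a function of $(u,w)$, the map $\log(f/c)$ depends smoothly on $\eta$. At $\eta=0$ it equals $u^{ad}$, which is a submersion over $\partial\square$. The action of $\mu_a$ on the pairs $(u,w)$ is free. The isotopy lemma on the quotient now gives the assertion for small $\eta$. ∎

So $T_p$ is a solid torus, Seifert fibred by $s=u^a$ over the disc $\Omega=\{s:s^d\in\square\}$. The link $L_c\cap T_p$ consists of $d$ regular fibres, each representing $a$ times a generator of $\pi_1(T_p)$. Therefore
$$\pi_1\big(T_p/(L_c\cap T_p)\big)\cong(\mathbb Z/a)\ast\underbrace{\mathbb Z\ast\dots\ast\mathbb Z}_{d-1}.\tag{3}$$
This group has rank $\nu(p)$. Its abelianisation is zero only if $\nu(p)=0$. Together with Lemma 2, this shows that the two notions of regularity agree for $n=2$.

**Proof of Theorem A.** By (3) and Grushko's theorem, $\operatorname{rk}G=\sum_{\phi(p)\neq0}\nu(p)$. Theorem B(1), for the indices $1$ and $2$, gives the lower bound.

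For the upper bound, it suffices to find a Morse function on each $T_p$ that equals $\operatorname{Im}s^d$ near the boundary and has $2\nu(p)$ critical points.

Add to $\operatorname{Im}s^d$ a small multiple of $\operatorname{Im}s$, cut off near $\partial\Omega$. The resulting function on $\Omega$ has exactly $d-1$ critical points. They are nondegenerate saddles, and none is at $0$.

Suppose $a=1$. The pullback to $T_p$ has $d-1$ nondegenerate critical circles of index $1$. A standard perturbation replaces a critical circle of index $i$ by two critical points, of indices $i$ and $i+1$. This gives $2(d-1)$ critical points.

Suppose $a>1$. First create on $\Omega$ one more saddle and a local minimum, with the minimum at $0$ and of the form $\mathrm{const}+|s|^2$. Pull back to $T_p$. Near the core, replace $|u|^{2a}$ by an increasing function of $|u|$ with a nondegenerate minimum at $u=0$. There are now $d$ critical circles of index $1$ and one of index $0$. Perturbing gives $2d+2$ critical points, exactly one of which has index $0$. Since $T_p$ is connected and has nonempty bottom, that point can be cancelled against a point of index $1$ [Mi, Theorem 8.1]. This leaves $2d$ critical points. ∎

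On each dicritical curve, $f$ is a polynomial in one variable, so its total finite ramification is its degree minus one. If $0$ is regular at infinity, Theorem A therefore reads
$$\mathrm{MN}(K)=2\big(\#\{\text{components of }K\}-\#\{\text{dicritical curves}\}+\#\{\text{bamboos}\}\big).$$

**Example.** Let $f=yP(x)-1$ with $P=\prod_{j=1}^m(x-j)^{a_j}$, where the $a_j\ge2$ are pairwise coprime. Put $t=f$. Near $x=\infty$, the surface $X$ is smooth, with coordinates $(1/x,t)$. Near $y=\infty$ it is given by $P(x)=y'(t+1)$, where $y'=1/y$. So all $d_p$ equal $1$, and $X$ has $m$ singular points, of types $A_{a_j-1}$, all over $-1$.

Hence $\mathrm{MN}(K)=2m$. On the other hand, $H_1=\mathbb Z/(a_1\cdots a_m)$ is cyclic and the other $H_i$ vanish. The homological inequalities in Theorem B(1) give only $\mathrm{MN}(K)\ge2$.

## 5. Four or more variables

We use three classical theorems.

**Lefschetz theorem** [GM, Part II, §1.1]. If $U\subset\mathbb C^n$ is a smooth connected locally closed subvariety of dimension $m$, then $(U,U\cap S_R)$ is $(m-1)$-connected for large $R$. This is the theorem for a small neighbourhood of the hyperplane at infinity, combined with the conic structure at infinity.

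**Smale's theorem** [S1, §6]. Let $W$ be a cobordism of dimension at least $6$ such that $W$, its bottom and its top are simply connected. Then $W$ has a Morse function attaining the Morse inequalities over $\mathbb Z$ for $H_*(W,\text{bottom})$. In terms of [Mi, §§6–8], one eliminates the handles of index and coindex at most $1$, slides handles to reach Smith normal form, and cancels the unit entries.

**Fibration theorem** [BL, Fa]. Let $M$ be a compact connected manifold of dimension at least $6$. Let $\vartheta:M\to S^1$ induce an isomorphism on $\pi_1$ and restrict to a fibration on $\partial M$. If the universal cover has finitely generated homology, then $\vartheta$ is homotopic relative to $\partial M$ to a fibration.

**Proof of Theorem B(2).** Choose a polar rectangle $\Delta\subset\mathbb C^*$, with arguments in $(\alpha,\alpha+2\pi)$, whose interior contains all $D_c$, $c\in\Sigma'$. For large $R$, the cobordism $N=S_R\cap f^{-1}(\Delta)$ contains all critical points of $\theta$. The flow argument of Lemma 3, followed by the lemma itself, gives
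$$H_i(N,\text{bottom})\cong H_i(A_1,A_0)\cong H_i .$$

The boundary $\partial N$ fibres over $\partial\Delta$, with fibre the link at infinity $L$ of a generic fibre of $f$. Since $n-1\ge3$, the Lefschetz theorem shows that $L$ is simply connected. So the top and bottom of $N$ are simply connected, $\partial N$ is connected, and $\pi_1(\partial N)=\mathbb Z$.

Let $N'$ be the closure of $S_R\setminus N$. Both $N$ and $N'$ are connected, because their common boundary is. For $c_0\in\operatorname{int}\Delta$, the map $\arg(f-c_0)$ defines a retraction $\pi_1(N')\to\pi_1(\partial N)$. By van Kampen's theorem, $\pi_1(N)$ is then a retract of $\pi_1(S_R)=1$.

Smale's theorem therefore applies to $N$. It replaces $\theta|_N$ by a Morse function with $\sum_i(b_i+2q_i)$ critical points. By part (1) this number is minimal. ∎

**Lemma 5.** *Let $n\ge3$. Then $\pi_1(E)\cong\pi_1(\mathbb C^n\setminus f^{-1}(0))$. If $0$ is typical, this group is free, with one generator for each component of the generic fibre, and $\theta_*$ sends each generator to $1$.*

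*Proof.* The first assertion is the Lefschetz theorem.

Suppose $0$ is typical, and let $\Phi$ be the generic fibre. Choose a closed topological disc $\Delta'\subset\mathbb C^*$ whose interior contains all the atypical values, which are finite in number. Then $f^{-1}(\Delta')\simeq\mathbb C^n$ is contractible.

The space $\mathbb C^*$ deformation retracts to $\Delta'\cup\gamma$, where $\gamma$ is a loop that meets $\Delta'$ in one point and bounds a disc of typical values around $0$. Over $\gamma$ the map $f$ is a trivial fibration. Hence
$$\mathbb C^n\setminus f^{-1}(0)\simeq(\Phi\times S^1)/(\Phi\times\mathrm{pt}),$$
whose fundamental group is as stated. ∎

**Proof of Theorem B(3).** If $K$ is fibred, then all $H_i$ vanish by part (1).

Conversely, suppose all $H_i$ vanish. Lemma 3, for $\theta$ and for $-\theta$, shows that the compact level $\tilde\theta^{-1}(\alpha)$ includes into $\tilde E$ by a homology isomorphism. So $H_*(\tilde E)$ is finitely generated.

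We claim that $\theta_*:\pi_1(E)\to\mathbb Z$ is an isomorphism. Under the hypothesis on $f_*$, this is immediate from Lemma 5. If $0$ is typical, then $\pi_1(E)$ is free and $\theta_*$ is onto. If the rank were at least $2$, the kernel would have infinitely generated abelianisation. That abelianisation is $H_1(\tilde E)$, so the rank is $1$.

The fibration theorem now applies to $E$, which has dimension $2n-1\ge7$. ∎

## 6. Proof of Theorem C

Put $g=g_n=f+1$. A critical point of $g$ would satisfy $z^2=y^3$, $xz=0$ and $3xy^2=1$. These equations have no common solution.

The polynomial $g$ is weighted homogeneous of degree $2$, for the weights $-4,2,3$ on $x,y,z$ and $1$ on each $u_j$. The associated $\mathbb C^*$-action makes $g$ a fibration over $\mathbb C^*$. In particular $0$ is typical for $f$.

It also follows that $g^{-1}(U)\simeq\mathbb C^n$ is contractible for every contractible open neighbourhood $U$ of $0$. Finally, Euler's identity gives $|g|\le\mathrm{const}\cdot\|\mathbf z\|\,\|dg\|$. So the set $\Sigma$ of §2 is contained in $\{0\}$ for $g$, and in $\{-1\}$ for $f$.

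### Step 1. The fibre $V_n=g_n^{-1}(1)$ is homotopy equivalent to $S^{n-1}$

Let $C=\{z^2=y^3\}\subset\mathbb C^2$. Let $M$ be the blow-up of $\mathbb C^2$ at the two points $(y,z)=(1,\pm1)$, with exceptional curves $e_\pm$. The surface $V_3=\{x(z^2-y^3)=1-y\}$ is the complement in $M$ of the strict transform $\tilde C$.

The group $\pi_1(\mathbb C^2\setminus C)$ surjects onto $\pi_1(V_3)$ and is normally generated by a meridian of $C$. A small disc in $V_3$ transverse to $e_+$ kills such a meridian. So $V_3$ is simply connected.

Since $\tilde C$ is homeomorphic to $\mathbb C$, the group $H_i(M,V_3)\cong H_c^{4-i}(\tilde C)$ is $\mathbb Z$ for $i=2$ and zero otherwise. The map $H_2(M)\to H_2(M,V_3)$ sends both $e_\pm$ to $1$. Thus $V_3\simeq S^2$, and $H_2(V_3)$ is generated by $e_+-e_-$, which has self-intersection $-2$.

This class is represented by a smoothly embedded sphere in $V_3$. To obtain it, tube $e_+$ to $e_-$ along an arc in the smooth part of $\tilde C$ joining their intersection points with $\tilde C$.

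Now project $V_{n+1}=\{g_n=1-u^2\}$ to the $u$-plane. This is a fibration away from $u=\pm1$. The part over a small disc around $\pm1$ has the form $g_n^{-1}(U)$, so it is contractible. Hence so are the parts over the half-planes $\operatorname{Re}u>-\frac12$ and $\operatorname{Re}u<\frac12$. Their intersection is homotopy equivalent to $V_n$. So $V_{n+1}$ is homotopy equivalent to the suspension of $V_n$, and $V_n\simeq S^{n-1}$ for all $n\geq3$.

It follows that $0$ is not regular at infinity for $g$. Otherwise we could patch the trivialising vector fields near infinity with arbitrary lifts on a compact set, since $g$ is a submersion. Then $g$ would be a fibration over all of $\mathbb C$, and $V_n$ would be contractible. So $-1$ is not regular at infinity for $f$.

### Step 2. Moving fibres into the sphere

Put
$$P_\pm=B_R\cap g^{-1}\big(\pm[1,\infty)\big),\qquad F_\pm=P_\pm\cap S_R .$$
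We claim that, for large $R$, there is a vector field on $P_\pm$ that increases $|g|$ and points out of $B_R$ along $F_\pm$.

By a partition of unity, the only obstruction is a point of $F_\pm$ at which $d\|\mathbf z\|^2=-\kappa\,d|g|$ on the real hypersurface $g^{-1}(\mathbb R)$, with $\kappa\ge0$. If such points formed an unbounded set, there would be a curve of them tending to infinity. Along it $|g|$ would decrease, so $g$ would have a finite nonzero limit. But these points are critical for the restriction of $g$ to their spheres. This contradicts Lemma 1(i) and proves the claim.

The flow carries $B_R\cap g^{-1}(\pm1)$ through $P_\pm$ diffeomorphically onto $F_\pm$. In particular $F=F_+$ is a Seifert manifold for $K$, diffeomorphic to $V_n\cap B_R$. Up to a collar it equals $\theta^{-1}(0)$.

Let $\sigma_\pm$ generate $H_{n-1}(F_\pm)\cong\mathbb Z$, and put
$$\ell=|\operatorname{lk}(\sigma_+,\sigma_-)|,$$
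where the linking number is taken in $S_R$. It does not depend on the large radius $R$.

By Lemma 1(ii), the critical values of $\theta$ are close to $\pi$. Put $W=\theta^{-1}([\frac\pi2,\frac{3\pi}2])$. The rest of $E$ is a product, and the closure of $S_R\setminus W$ is a regular neighbourhood of $F$. Thus $W$ is a cobordism between the two push-offs $F_0,F_1$ of $F$, with sides $K\times I$. To obtain the open book, it suffices to show that $W$ is a product cobordism.

By Alexander duality, $W$ has the homology of $S^{n-1}$, and linking with $\sigma_+$ identifies $H_{n-1}(W)$ with $\mathbb Z$.

By Lemma 1, $\arg g$ is a fibration of $S_R\cap\{|g|\ge1\}$, and $F_+$ and $F_-$ are two of its fibres. So each of the push-offs $\sigma_0,\sigma_1$ of $\sigma_+$ is homologous in $S_R\setminus F$ to $\pm\sigma_-$. Hence
$$[\sigma_0]=\pm\ell,\qquad[\sigma_1]=\pm\ell\qquad\text{in }H_{n-1}(W)=\mathbb Z.\tag{4}$$

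### Step 3. The linking number $\ell$ equals $1$

Let $n=3$. The linking numbers of $\sigma_+$ with its two push-offs differ, up to sign, by its self-intersection in $F$, which is $-2$. By (4),
$$\ell=1\quad\text{and}\quad[\sigma_1]=-[\sigma_0]\ \text{ in }H_2(W).\tag{5}$$

For general $n$ we use a Thom–Sebastiani argument. Call a pair of compact $n$-chains $\Gamma_\pm$ in $\mathbb C^n$ *admissible* if
$$\Gamma_\pm\subset\{\pm\operatorname{Re}g>-\tfrac12\},\qquad\partial\Gamma_\pm\subset\{\pm\operatorname{Re}g\ge1\}.$$
The intersection number $\Gamma_+\cdot\Gamma_-$ is then defined. It is unchanged if we add to $\Gamma_\pm$ a chain in $\{\pm\operatorname{Re}g\ge1\}$.

By such additions we can move the boundaries into $g^{-1}(\pm1)$ and then, for large $R$, through $P_\pm$ into $F_\pm$. The intersection number of the resulting chains in $B_R$ is, up to sign, the linking number of their boundaries. So $\ell$ divides $\Gamma_+\cdot\Gamma_-$.

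Conversely, the sets $\{\pm\operatorname{Re}g>-\frac12\}$ are contractible. So generators of $H_{n-1}(g^{-1}(\pm1))$ bound an admissible pair, and its intersection number is $\pm\ell$.

By (5), there is an admissible pair $\Gamma_\pm$ for $g_3$ with intersection number $\pm1$. For $n>3$, let $D_+$ be the ball of radius $2$ in $\mathbb R^{n-3}\subset\mathbb C^{n-3}$, and let $D_-=iD_+$. The pair $\Gamma_\pm\times D_\pm$ is admissible for $g_n$ and has intersection number $\pm1$. Hence $\ell=1$ for all $n\ge3$.

### Step 4. Conclusion for $n\ge4$

For every $n\ge3$, Lemma 5 gives $\pi_1(E)=\mathbb Z$. Since $F$ is simply connected, van Kampen's theorem gives $\pi_1(E)=\pi_1(W)\ast\mathbb Z$. So $W$ is simply connected. By (4) and Step 3, it is an h-cobordism.

If $n\ge4$, then $\dim W\ge7$, so $W$ is a product by the h-cobordism theorem. This gives the open book.

Its page is $(n-2)$-connected, and its binding is $(n-3)$-connected by the Lefschetz theorem. Its Seifert matrix is $(\pm1)$. For $n\ge4$, fibred knots in $S^{2n-1}$ with these connectivities are classified by their Seifert forms [Du, Ka]. The link at infinity of $\sum z_j^2-1$ is isotopic to the link of the singularity $\sum z_j^2$, which is such a knot with Seifert matrix $(\pm1)$. A reflection of the sphere changes the sign. So the two pairs are diffeomorphic.

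### Step 5. Conclusion for $n=3$

Here $\dim W=5$, and the smooth h-cobordism theorem does not apply to $W$. We apply it one dimension higher, following an idea from the classification of simple knots [Le].

By Step 1, the generator of $H_2(F)$ is an embedded sphere of self-intersection $-2$. Its tubular neighbourhood is the cotangent disc bundle of $S^2$. The Dehn twist about it is a diffeomorphism $\tau$ of $F$, supported in the interior, which acts by $-1$ on $H_2(F)$.

The product structure on the rest of $E$, together with $\partial E=K\times S^1$, identifies $Y=\partial W$ with $\partial(F\times I)$. Change this identification by $\tau$ on the top face, and call the result $\beta:\partial(F\times I)\to Y$. Form the closed 5-manifold
$$Z=W\cup_\beta(F\times I).$$

The manifold $K$ is connected, by the Lefschetz theorem. So $Y$ and $Z$ are simply connected. Since $\chi(Y)=2\chi(F)=4$, we have $H_2(Y)\cong\mathbb Z^2$. The classes $\sigma_0,\sigma_1\in H_2(Y)$ are orthogonal and have nonzero squares, so they span a subgroup of finite index.

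Consider the two maps
$$H_2(Y)\to H_2(W)\cong\mathbb Z,\qquad H_2(Y)\to H_2(F\times I)\cong\mathbb Z .$$
For suitable choices of generators, both send $\sigma_0$ to $1$ and $\sigma_1$ to $-1$. For the first map this is (5), and for the second it follows from the choice of $\tau$. So the two maps coincide. By Mayer–Vietoris, $H_2(Z)\cong\mathbb Z$, and the inclusions of $W$ and $F\times I$ induce isomorphisms on $H_2$.

A generator of $H_2(Z)$ lies in $W\subset S^5$, so $w_2(Z)=0$. Closed simply connected spin 5-manifolds are determined up to diffeomorphism by $H_2$ [S2]. Hence
$$Z\cong S^2\times S^3=\partial(S^2\times D^4).$$

Both $W$ and $F\times I$ include into $S^2\times D^4$ by homotopy equivalences. So $S^2\times D^4$ is a simply connected 6-dimensional h-cobordism between them, with sides a collar $Y\times I$. By the h-cobordism theorem, $\beta$ extends to a diffeomorphism $F\times I\to W$. Thus $W$ is a product cobordism, and $K$ is the binding of a smooth open book. ∎

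## References

- [ACT] R. N. Araújo dos Santos, Y. Chen, M. Tibăr, *Real polynomial maps and singular open books at infinity*, arXiv:1401.8286.
- [BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.
- [BL] W. Browder, J. Levine, *Fibering manifolds over a circle*, Comment. Math. Helv. 40 (1966).
- [BM] K. L. Baker, F. Manjarrez-Gutiérrez, *Handle numbers of guts of sutured manifolds and nearly fibered knots*, arXiv:2305.08928.
- [Bo] A. Bodin, *Milnor fibration and fibred links at infinity*, Int. Math. Res. Not. 1999, no. 11; arXiv:math/0309319.
- [BP] A. Bodin, A. Pichon, *Meromorphic functions, bifurcation sets and fibred links*, arXiv:math/0507313.
- [Br] S. A. Broughton, *Milnor numbers and the topology of polynomial hypersurfaces*, Invent. Math. 92 (1988).
- [C1] D. Cimasoni, *L'homologie de Novikov des entrelacs de Waldhausen*, arXiv:math/0406168.
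- [C2] D. Cimasoni, *The Alexander module of links at infinity*, arXiv:math/0406149.
- [CEP] L. Chen, H. Endo, A. Pajitnov, *Morse–Novikov theory for links*, arXiv:2606.24009.
- [DFV] J. DeBlois, S. Friedl, S. Vidussi, *Rank gradients of infinite cyclic covers of 3-manifolds*, Michigan Math. J. 63 (2014).
- [Du] A. Durfee, *Fibered knots and algebraic singularities*, Topology 13 (1974).
- [EN] D. Eisenbud, W. Neumann, *Three-Dimensional Link Theory and Invariants of Plane Curve Singularities*, Princeton, 1985.
- [Fa] F. T. Farrell, *The obstruction to fibering a manifold over a circle*, Indiana Univ. Math. J. 21 (1971).
- [GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
- [Hi] H. Hironaka, *Stratification and flatness*, in Real and Complex Singularities (Oslo, 1976).
- [HR] M. Hirasawa, L. Rudolph, *Constructions of Morse maps for knots and links, and upper bounds on the Morse–Novikov number*, arXiv:math/0311134.
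- [JK] Z. Jelonek, K. Kurdyka, *On asymptotic critical values of a complex polynomial*, J. Reine Angew. Math. 565 (2003).
- [Ka] M. Kato, *A classification of simple spinnable structures on a 1-connected Alexander manifold*, J. Math. Soc. Japan 26 (1974).
- [Le] J. Levine, *An algebraic classification of some knots of codimension two*, Comment. Math. Helv. 45 (1970).
- [LW] Lê D. T., C. Weber, *A geometrical approach to the Jacobian conjecture for n = 2*, Kodai Math. J. 17 (1994).
- [Mi] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton, 1965.
- [NN] W. Neumann, P. Norbury, *Unfolding polynomial maps at infinity*, arXiv:math/9910054.
- [NR] W. Neumann, L. Rudolph, *Unfoldings in knot theory*, Math. Ann. 278 (1987); corrigendum, 282 (1988).
- [NZ] A. Némethi, A. Zaharia, *Milnor fibration at infinity*, Indag. Math. 3 (1992).
- [PRW] A. Pajitnov, L. Rudolph, C. Weber, *The Morse–Novikov number for knots and links*, Algebra i Analiz 13 (2001).
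- [S1] S. Smale, *On the structure of manifolds*, Amer. J. Math. 84 (1962).
- [S2] S. Smale, *On the structure of 5-manifolds*, Ann. of Math. 75 (1962).
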